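# Exact limits to the predictability of large changes in a competitive population

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations indicate that a population competing for a scarce resource becomes easier to forecast shortly before it produces a large change. We derive the exact asymptotic law of this effect in the grand canonical minority game, for a long scoring horizon and a confidence threshold well above the typical score fluctuation. Above a critical steepness, almost every large change is announced by a narrow forecast corridor, with an explicit warning time. Below it, almost none is. The anticipated fraction of a change grows with its steepness and tends to one. A one-line formula gives the optimal forecast, and knowing every agent's strategies does not improve on it.

PACS numbers: 02.50.Le, 05.40.-a, 87.23.Ge

---

Traders, drivers and other agents who compete for something scarce can generate large collective changes with no outside cause [1–3]. Lamper, Howison and Johnson [4] found numerically that such changes can be foreseen in the grand canonical minority game: about half of the largest movements in their runs fell in periods with a tight forecast corridor. Later work traced these movements to imbalances among recent outcomes and estimated their duration [5], enumerated the future paths of a given population [6,7], and identified moments at which an outcome is fixed a few steps ahead [8]. The dependence of predictability on event size has been analysed for simpler processes [9]. For the game itself, we know of no theorem saying how much of a large change can be foreseen, or how early.

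In this paper we answer both questions exactly, in the long-horizon regime where trading comes in bursts. We also determine how much uncertainty remains for the best possible observer. The mechanism is forgetting: the outcomes about to leave the agents' scores are already public, and a steep change needs their help. We end with a weaker result that holds for every horizon and threshold.

We use the game of Refs. [3,4], with its two options coded as $\pm1$. The winning decision at step $t$ is $y_t$, and the history is $\mu_t=(y_{t-m},\dots,y_{t-1})$, with $m\ge1$. A strategy $\sigma$ maps histories to $\pm1$. Each of $N_{tot}$ agents draws $q$ strategies independently and uniformly. The score $S_\sigma(t)$ counts the times $s\in[t-T,t)$ with $\sigma(\mu_s)=y_s$, and $\sigma$ is *active* if $S_\sigma(t)\ge R$. In Ref. [4], $R=\lceil\tau T\rceil$. An agent plays her best active strategy, breaking ties at random, and abstains if she has none.

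The excess demand $A_t$ is the sum of the actions, and the price obeys $H(t+1)=H(t)+A_t$. Let $\xi_t$ be independent fair signs. Then $y_t=-\operatorname{sgn}A_t$ if $A_t\ne0$, and $y_t=\xi_t$ otherwise. The game is seeded with $y_t=\xi_t$ for $-T-m\le t<0$. All outcomes are public.

Write $n_\sigma$ for the number of agents holding $\sigma$, and $+$ for the strategy that always chooses $+1$. A *large change of steepness* $a\in(0,1)$ is the event
$$E=\{X\ge a\,n_+W\},\qquad X=H(t_0+W)-H(t_0).$$
Falls are treated by exchanging the two options. The forecast is made at time $t=t_0-\ell$, with lead $\ell=\lfloor\lambda W\rfloor$, and we put $M=\ell+W$. The information $\mathcal F_t$ consists of the entire past and every agent's strategies.

Let $r=2R-T>0$. We take $T,W\to\infty$ with $t_0\ge T$ and
$$\frac RT\to\tau\in[\tfrac12,1),\qquad W+\log t_0=o(r^2/T).\tag{1}$$
For $\tau>1/2$, the last condition only asks that $W$ and $\log t_0$ be $o(T)$.

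Call a population $\delta$-*balanced* if $n_\sigma\le(1+\delta)n_+$ for all $\sigma$. The $n_\sigma$ are binomial with a common mean, so this fails with probability exponentially small in $N_{tot}$. The number of agents need not grow with $T$ or $W$.

Our forecast of $X$ is
$$\hat X=n_+[\psi(M)-\psi(\ell)],\qquad \psi(u)=\max_{0\le v\le u}\Big[\sum_{s=t-T+v}^{t-1}y_s-r\Big]_+ ,\tag{2}$$
where $[x]_+=\max(x,0)$. It takes $O(T)$ operations and enumerates neither strategies nor paths.

Define the critical steepness $a_0=1-1/(2\tau)$. Put $f=0$ if $a\le a_0$. Otherwise let $f$ be the unique root in $(0,1)$ of
$$a(1+f)=2f+a_0(1-f)^2.\tag{3}$$
Finally, let $D(x\|p)=x\log\frac xp+(1-x)\log\frac{1-x}{1-p}$.

**Theorem 1.** *Fix $m,\tau,a$ and $\lambda\ge0$. There is $\delta=\delta(m,\tau,a)>0$ such that the following hold for any $\delta$-balanced population in the limit (1). Convergence is in probability, conditionally on $E$.*

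*(i) The realized change satisfies $X/(n_+W)\to a$.*

*(ii) The forecast satisfies*
$$\frac{\hat X}{n_+W}\to\big[f-(2\tau-1)\lambda\big]_+.\tag{4}$$
*With probability tending to one, the past is such that*
$$\Pr\big(|X-\hat X|>(4x+1)n_+\,\big|\,\mathcal F_t\big)\le2e^{-2x^2/M}\quad\text{for all }x>0.\tag{5}$$

*(iii) If $a>a_0$, then, with $\beta=(1-f)/(2-2a)$,*
$$-\frac1W\log\Pr(E\mid\mathcal F_t)\to\Sigma:=\lambda D(\tau\|\tfrac12)+(1-a)D(\beta\|\tfrac12).\tag{6}$$

By (5), the true conditional law of $X$ lies in a corridor of width $O(n_+\sqrt W)$ around $\hat X$. Thus (4) describes the best-informed observer as well as our formula. For $\tau>1/2$ and $a>a_0$, the corridor leaves zero $fW/(2\tau-1)$ steps before the change begins, and then rises linearly.

At the onset, the anticipated fraction of the change is $f/a$. Equation (3) gives
$$\frac af=\frac2{1+f}+\frac{a_0(1-f)^2}{f(1+f)},$$
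so this fraction increases with $a$ and tends to one. For $\tau=1/2$ it is simply $1/(2-a)$. For $\tau=0.53$ we have $a_0\approx0.057$. A change with $a=0.5$ is then 63% anticipated, with a warning time of $5.3W$. For $a=0.9$ the figures are 91% and $13.6W$.

**Corollary.** *(a) Let $0<h'<h<f-(2\tau-1)\lambda$. The alarm $\{\hat X\ge hn_+W\}$ satisfies $\Pr(\text{alarm}\mid E)\to1$ and $\Pr(X\ge h'n_+W\mid\text{alarm})\to1$.*

*(b) Let $a>a_0$. Any alarm based on $\mathcal F_t$ with $\Pr(\text{alarm}\mid E)$ bounded away from zero has $\Pr(E\mid\text{alarm})\le e^{-\Sigma W+o(W)}$.*

The proof reduces the game to a queue and then finds the likeliest way for that queue to produce $E$. Put $t_1=t_0+W$ and $b=2^{-T}\binom TR$. A probability is *negligible* if it is eventually below $be^{-CW}$ for every fixed $C$. The letter $c$ denotes positive constants. We use Hoeffding's inequality [10] in the following form: a supermartingale whose increments lie in predictable intervals of lengths $l_i$ ever rises by $x$ with probability at most $\exp(-2x^2/\sum l_i^2)$.

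We first show that only one strategy matters. The *$\sigma$-game* is the game in which only $\sigma$ may be played. Let $G_\sigma$ be the set of paths on which, during $[0,t_1]$, all other scores stay below $R-\kappa r/2$ and any two times at which $\sigma$ is active are less than $T/4$ apart. The full game and the $\sigma$-game give equal probability to each path in $G_\sigma$.

**Lemma 1.** *For small fixed $\kappa>0$, the probability that none of the events $G_\sigma$ occurs is negligible, in the full game and in every single-strategy game.*

*Proof.* Put $p=R/T$ and $I=D(p\|\frac12)$, so that $b\ge e^{-IT}/(T+1)$. Call an event *rare* if its probability is at most $e^{-IT-cr^2/T}$. By (1), a union of $O(t_1^2)$ rare events is negligible.

Tilt a window of $T$ fair bits to success probability $p$. A string with $S$ successes has fair probability $e^{-IT}[(1-p)/p]^{S-R}$ times its tilted probability, and $\log[p/(1-p)]$ is of order $r/T$. Three kinds of event are therefore rare.

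1. A given window has at least $R+\kappa'r$ successes, for fixed $\kappa'>0$. This is immediate.

2. Two given windows, offset by at least $T/4$, both have at least $R$ successes. After tilting the first, the second has mean at most $R-r/8$, and Hoeffding's inequality applies.

3. Two different strategies $\sigma,\sigma'$, scored on the pure coin sequence $\xi$, reach $R-\kappa r$ in two given windows, which may coincide.

For the third kind, tilt the successes of $\sigma$ in its window. Then $\sigma'$ succeeds with conditional probability at most $p$ at every step, and at most $1/2$ after a history on which the two strategies differ. In each block of $m+1$ steps, the first $m$ outcomes spell such a history with conditional probability at least $(1-p)^m$. The conditional block means of the score of $\sigma'$ thus sum to at most $R-2gr$, for a constant $g>0$. Its tilted probability of reaching $R-gr$ is at most $e^{-cr^2/T}$. The likelihood ratio is at most $e^{-IT+O(\kappa r^2/T)}$, so a small $\kappa<g$ suffices.

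Now take $\kappa'=\kappa/(4m+4)$. For each $\sigma$, the bits $\mathbf 1\{\sigma(\mu_s)=\xi_s\}$, formed with the game's actual histories, are independent and fair. Let $\tilde S_\sigma$ be their window sum. Exclude events 1 and 2 for every $\tilde S_\sigma$, and exclude event 3, throughout $[0,t_1]$. At most one strategy then reaches $R-\kappa r$ on the sequence $\xi$. Call it $\sigma$, choosing arbitrarily if there is none.

Let $U(s)$ count the steps before $s$ with $y\ne\xi$. We show by induction that $U(s)\le\kappa'r+1$ and that only $\sigma$ is played. Each altered outcome affects at most $m+1$ terms of any score. The bound on $U(s)$ therefore keeps all other scores below $R-\kappa r/2$ at time $s$.

A strategy played alone always loses, so each altered outcome turns a success of $\sigma$ into a failure. Hence $S_\sigma\le\tilde S_\sigma$, and the active times so far are less than $T/4$ apart. If $\sigma$ is played at $s$, all earlier alterations lie in the current window, and
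$$R\le S_\sigma(s)=\tilde S_\sigma(s)-U(s)<R+\kappa'r-U(s).$$
This gives $U(s+1)\le\kappa'r+1$. If $\sigma$ is not played, $U$ is unchanged. Thus $G_\sigma$ holds. ∎

Consider now a $\sigma$-game with $n_\sigma\ge1$ and $S_\sigma\le R$. Put $\zeta_s=\mathbf 1\{\sigma(\mu_s)=y_s\}$, $\alpha_s=\zeta_{s-T}$ and $Q_s=R-S_\sigma(s)$. Then
$$Q_{s+1}=Q_s+\alpha_s-\zeta_s.$$
If $Q_s>0$, nobody plays and $\zeta_s$ is a fresh fair bit. If $Q_s=0$, then $\zeta_s=0$ and $A_s=n_\sigma\sigma(\mu_s)$. This is a queue with arrivals $\alpha$ and services $\zeta$. *The price moves exactly when the queue is empty, and the arrivals are known $T$ steps ahead.* Lamba [11] has related price changes to the busy periods of a queue in a different market model.

Let $K$ count the empty steps in $[t_0,t_1)$, and put
$$\Gamma(v)=Q_t+\alpha_t+\dots+\alpha_{t+v-1},\qquad\psi(u)=\max_{0\le v\le u}[v-2\Gamma(v)]_+.$$
For $\sigma=+$ we have $X=n_+K$, and this $\psi$ equals that of Eq. (2).

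**Lemma 2.** *For every $\Gamma$, $\;\Pr\big(|K-\psi(M)+\psi(\ell)|>4x+1\,\big|\,\Gamma\big)\le2e^{-2x^2/M}$.*

*Proof.* Let $k(u)$ count the empty steps among the first $u$ from time $t$. Let $Y(j)$ count the successes among the first $j$ coins used, and put $\Delta=\max_{j\le M}|Y(j)-j/2|$. Then
$$Q_{t+v}=\Gamma(v)-Y(v-k(v))\ge0,$$
so $k(v)\ge v-2\Gamma(v)-2\Delta$. Since $k$ is nonnegative and nondecreasing, $k(u)\ge\psi(u)-2\Delta$.

If there is an empty step before $u$, let $v$ be the last one. Then $Q_{t+v}=0$, so $k(u)=k(v)+1\le v-2\Gamma(v)+2\Delta+1$. In all cases,
$$-2\Delta\le k(u)-\psi(u)\le2\Delta+1.\tag{7}$$
Now use $K=k(M)-k(\ell)$ and $\Pr(\Delta>x)\le2e^{-2x^2/M}$. ∎

We next need the law of the arrivals. Let $w_0=1/2$ and $w_d=1$ for $d\ge1$. Give a window of $T$ bits with $R-d$ ones the weight $w_d$, and give weight zero to windows with more than $R$ ones.

These weights are stationary for the $\sigma$-game. To check this, condition on the $T-1$ bits shared by two successive windows. According as their sum is at most $R-2$, equal to $R-1$, or equal to $R$, the dropped bit is one with probability $1/2$, $1/3$ or $0$. The appended bit is one with the same probabilities, namely $1/2$, $\frac23\cdot\frac12$ or $0$.

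Under this law, the probability that $Q_t=d\le M$ and that the next $M$ arrivals form a given word with $j$ ones is
$$(1+o(1))\,w_d\,2^{-T}\binom{T-M}{R-d-j}=b\,e^{o(W)}\,w_dz_0^{-d}\,\tau^j(1-\tau)^{M-j},\qquad z_0=\frac{1-\tau}\tau.$$
Indeed, the ratio of this binomial coefficient to $\binom TR$ involves $O(W)$ factors, each equal to $\tau T$, $(1-\tau)T$ or $T$ up to a uniform factor $1+o(1)$.

Accordingly, let $\nu$ be the measure on queue paths that gives $Q_t=d$ the mass $w_dz_0^{-d}$ and has independent arrivals of mean $\tau$. For any event $B\subset\{K\ge1\}$ of the queue path on $[t,t_1]$, the full game satisfies
$$\Pr(G_\sigma\cap B)=b\,e^{o(W)}\nu(B)+\text{negligible}.\tag{8}$$
To see this, note that on $G_\sigma\cap B$ the strategy $\sigma$ is active at some time at least $T$, so $S_\sigma(0)<R$. On such seeds, the fair and stationary laws differ by a constant factor tending to one. Lemma 1 then removes the restriction to $G_\sigma$ in the stationary $\sigma$-game.

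We analyse $\nu$ by time reversal and exponential tilting, both standard for queues [12,13]. Define
$$\rho=\frac{1-f}2,\quad z=\frac{z_0\rho}{1-\rho},\quad\beta=\frac1{1+z},\quad\gamma=\frac{1+z}{2z},\quad\Lambda=(1-\tau+\tau z)\gamma,$$
and $J=a\log\gamma-\log\Lambda$. Direct algebra using (3) gives
$$\rho=\frac{\tau z}{1-\tau+\tau z},\qquad1-\frac\rho\beta=\max(a,a_0),\qquad\Lambda-1=\frac{\tau(1-z)(z_0-z)}{2z}.$$
We always have $z<1$ and $\gamma>1$. If $a\le a_0$, then $z=z_0$ and $\Lambda=1$. If $a>a_0$, then $z<z_0$, $\Lambda>1$, $\beta$ is as in Theorem 1, and
$$D(\beta\|\tfrac12)=-\log(\gamma z^\beta),\qquad J=D(\rho\|\tau)+(1-a)D(\beta\|\tfrac12).\tag{9}$$

**Lemma 3.** *We have $\nu(K\ge aW)=e^{-JW+o(W)}$. For each $\varepsilon>0$, outside a part of $\{K\ge aW\}$ of mass at most $e^{-(J+c)W}$, we have $K\le(a+\varepsilon)W$ and, for all $v\le M$,*
$$\big|\Gamma(v)-(\tau-\tfrac12)\ell-\tfrac12\min(v,\ell)-\rho[v-\ell]_+\big|\le\varepsilon W\quad\text{if }a>a_0,\tag{10}$$
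$$\Gamma(v)\ge v/2-\varepsilon W\quad\text{if }a\le a_0.\tag{11}$$

*Proof.* Starting from the masses $w_dz_0^{-d}$, a step from $d$ to $d'=d+\alpha-\zeta$ has mass $\frac12(1-\tau)z_0^{-d-\alpha}\mathbf 1\{d\ge\zeta\}$. This is symmetric under $(d,\alpha)\leftrightarrow(d',\zeta)$. So $\nu$ is stationary, and read backwards it is the same queue with $\alpha$ and $\zeta$ exchanged. Given $Q_{t_0}$, past and future are independent.

Let $t_0+\theta_k$ be the $k$th empty step from $t_0$ onwards, so that $\{K\ge k\}=\{\theta_k<W\}$. Let $\tilde{\mathbb E}_d$ refer to the tilted queue started from $Q_{t_0}=d$, with arrival probability $\rho$ and coin success probability $\beta$.

In the likelihood ratio, each step contributes $(1-\tau+\tau z)z^{-\alpha}$, and each nonempty step contributes a further $\gamma z^\zeta$. Before the $k$th empty step there are $\theta_k-k+1$ nonempty steps, and services exceed arrivals by $d$. For any event $B$ determined by these steps,
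$$\nu(K\ge k,\,B)=\gamma^{1-k}\sum_{d<W}w_d\Big(\frac z{z_0}\Big)^d\,\tilde{\mathbb E}_d\big[\Lambda^{\theta_k};\ \theta_k<W,\ B\big].\tag{12}$$
In particular,
$$\nu(K\ge k)\le W\gamma^{1+aW-k}e^{-JW}.\tag{13}$$
This gives the upper bound and the claim about $K$.

For the lower bound, take $k=\lceil aW\rceil$ and keep only $d=0$. The tilted queue has negative drift and is empty a fraction $1-\rho/\beta$ of the time. Thus $\theta_k$ is a sum of $k-1$ independent return times, with mean $1/\max(a,a_0)$ and finite positive variance. If $a\ge a_0$, the central limit theorem puts $\theta_k$ in $[W-\sqrt W,W)$ with probability bounded below. If $a<a_0$, then $\Lambda=1$ and $\theta_k<W$ with probability tending to one. Either way, (12) gives the lower bound.

It remains to describe $\Gamma$. Each statement below holds up to an error $O(\varepsilon W)$, outside an exponentially small fraction of the mass. Rescaling $\varepsilon$ then gives the lemma.

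The backward queue from $t_0$ has arrival rate $\tau\ge1/2$. By Hoeffding's inequality and (7), it is empty for only $O(\varepsilon W)$ of its first $\ell$ steps, whatever $Q_{t_0}$ is. On $[t,t_0)$, the partial sums of $\zeta$ and $\alpha$ therefore have slopes $\tau$ and $1/2$, and $Q_t=Q_{t_0}+(\tau-\frac12)\ell$.

By (12) and Hoeffding's inequality under the tilted law, the arrivals have slope $\rho$ from $t_0$ to $t_0+\theta_k$. If $a>a_0$, the factors $(z/z_0)^d$ and $\Lambda^{\theta_k}$ in (12) also force $Q_{t_0}\le\varepsilon W$ and $\theta_k\ge(1-\varepsilon)W$. This gives (10). If $a\le a_0$, then $\rho=1/2$, and the arrivals from $t_0+\theta_k$ onwards are fresh, with slope $\tau\ge1/2$. Since $Q_t\ge0$, this gives (11). ∎

The other strategies empty their queues just as often, but they do not push the price in a single direction.

**Lemma 4.** *For small $\delta$ and every $\sigma\ne+$, $\;\Pr(G_\sigma\cap E)\le b\,e^{-(J+c)W}$.*

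*Proof.* We may assume $n_\sigma\ge1$. Call an empty step *wrong* if $\sigma(\mu_s)=-1$.

From an empty step with history $\mu$ and $\sigma(\mu)=+1$, either successor of $\mu$ can be reached at an empty step within $m+2$ steps. To append $-1$, take $\alpha=0$. To append $+1$, first take $\alpha=1$. Then take $m$ steps with $\alpha=\zeta$ whose outcomes spell $\mu$, and finish with $\alpha=0$, $\zeta=1$.

Any history can be reached by $m$ such moves, and $\sigma=-1$ on some history. Put $j_0=m(m+2)+1$. Under the tilted law, the $j_0$ steps starting from any empty step therefore contain a wrong step with probability bounded below.

Apply this at every $j_0$th empty step. Let $B$ be the event that, for at least one of the $2^m$ possible histories at $t_0$, fewer than $\varepsilon W$ of the first $\lceil aW/2\rceil$ empty steps are wrong. By Hoeffding's inequality, $B$ has tilted probability at most $e^{-c_1W}$, for some $\varepsilon,c_1>0$ depending only on $m,\tau,a$.

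Choose $\delta\le\min(\varepsilon,a/2)$ with $\delta\log\gamma<c_1/2$. If the window contains $K'$ wrong steps, then on $G_\sigma\cap E$ balance gives $K-2K'\ge(a-\delta)W$. So either $K\ge(a+\varepsilon)W$, or $K\ge(a-\delta)W$ and $B$ occurs. These events have $\nu$-mass at most $e^{-(J+c)W}$, by (13) and (12) respectively. Now apply (8). ∎

*Proof of Theorem 1.* Equation (8) and Lemmas 1, 3 and 4 give $\Pr(E)=b\,e^{-JW+o(W)}$. They also show that, given $E$, the event $G_+$ and the conclusions of Lemma 3 hold with probability tending to one. This proves (i).

On $G_+\cap E$ we have $S_+(t)\le R$, while every other score at time $t$ is more than $\kappa r/2>M$ below threshold. Scores move by at most one per step. From such a state, *every* continuation up to $t_1$ is therefore governed by the queue, and Lemma 2 gives (5).

Under (10),
$$v-2\Gamma(v)=f[v-\ell]_+-(2\tau-1)\ell+O(\varepsilon W).$$
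Under (11), $\psi(M)\le2\varepsilon W$. As $\varepsilon$ is arbitrary, (4) follows.

For (iii), note that on these pasts $\Pr(E\mid\mathcal F_t)$ equals the queue probability $P(\Gamma)$ that $K\ge k=\lceil aW\rceil$. Fix $\Gamma$ satisfying (10). Tilt the coins to success probability $\tau$ before $t_0$ and $\beta$ afterwards, and stop at the $k$th empty step of the window. With $\gamma_0=(1+z_0)/(2z_0)\ge1$, the likelihood ratio on $\{\theta_k<W\}$ is at most
$$\gamma_0^{\ell}z_0^{\Gamma(\ell)}\Big(\frac z{z_0}\Big)^{Q_{t_0}}\gamma^{\theta_k-k+1}z^{\Gamma(\ell+\theta_k)-\Gamma(\ell)}\le(\gamma_0z_0^\tau)^\ell(\gamma z^\rho)^{\theta_k}\gamma^{-aW}e^{O(\varepsilon W)}.$$
Since $\gamma z^\rho\ge\gamma\sqrt z\ge1$, we may replace $\theta_k$ by $W$. Using $\gamma_0z_0^\tau=e^{-D(\tau\|1/2)}$, $\rho=(1-a)\beta$ and (9), we obtain $P(\Gamma)\le e^{-\Sigma W+O(\varepsilon W)}$.

Conversely, Chernoff's bound shows that the functions $\Gamma$ satisfying (10) have total $\nu$-mass at most
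$$z_0^{-(\tau-1/2)\ell}\,e^{-\ell D(1/2\|\tau)-WD(\rho\|\tau)+O(\varepsilon W)}=e^{(\Sigma-J)W+O(\varepsilon W)}.$$
Here we used (9) and the identity $(\tau-\frac12)\log(1/z_0)=D(\tau\|\frac12)+D(\frac12\|\tau)$.

Fix $\eta>0$. Those $\Gamma$ with $P(\Gamma)\le e^{-(\Sigma+\eta)W}$ contribute at most $e^{-(J+\eta)W+O(\varepsilon W)}$ to $\nu(K\ge aW)$. For small $\varepsilon$, Eq. (8) shows that their probability given $E$ tends to zero. This proves (6). ∎

*Proof of the Corollary.* The first claim in (a) follows from (4). It implies $\Pr(\text{alarm})\ge\Pr(E)/2$ eventually, so the exceptional event of Lemma 1 has vanishing probability given the alarm. The alarm forces $\psi(M)>0$, and hence $S_+(t)>R-M$. So only $G_+$ can hold.

On $G_+$ we have $S_+(t)\le R$. Indeed, the score is at most $R$ at some time before $T/4+1$, and it cannot exceed $R$ afterwards. Thus (5) applies and gives the second claim.

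For (b), let $B$ be the part of the alarm on which $\Pr(E\mid\mathcal F_t)\le e^{-(\Sigma-\eta)W}$. By (6), eventually
$$\Pr(E\cap\text{alarm})\le2\Pr(E\cap B)\le2e^{-(\Sigma-\eta)W}\Pr(\text{alarm}).\qquad∎$$

Balance was used only in Lemma 4. Theorem 1 therefore holds for *any* fixed population if $X$ is replaced by the total movement $\sum|A_s|$ over the window, and $n_+$ by $\max_\sigma n_\sigma$. In (2), $y_s$ is then replaced by $\sigma(\mu_s)y_s$, where $\sigma$ is the top-scoring strategy at time $t$. Less widely held strategies are excluded by (13).

Outside regime (1), several strategies are active together and the queue description fails. Changes with few interruptions nevertheless remain predictable in a large population. Let $C_\mu(s)$ be the sum of the outcomes that followed history $\mu$ during $[-T,s)$. The *nodal weights* of Ref. [5] are $c_\mu(s)=C_\mu(s)-C_\mu(s-T)$. They fix all scores through $2S_\sigma-T=\sum_\mu\sigma(\mu)c_\mu$.

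Let $F(\mathbf c,\mu)$ be the mean action of an agent with freshly drawn strategies. Write $C$ for $C_\mu$ at the history $(-1,\dots,-1)$, and put $r_*=\max(r,1)$. Part (i) below gives a rigorous basis for path enumeration as used in Refs. [4,6]. Part (ii) shows that the precursor described in Ref. [5] must be visible $T-W$ steps ahead.

**Theorem 2.** *Let $m,T,R,t_1$ and $\varepsilon>0$ be arbitrary, and let $q\ge2$. Outside an event of probability at most*
$$2\big[2^m(2T+1)^{2^m}+t_1\big]e^{-\varepsilon^2N_{tot}/8},$$
*the following hold for every window $[t_0,t_0+W)\subset[0,t_1)$ in which $A_s>2\varepsilon N_{tot}$ at all but $j$ steps.*

*(i) Run a forecast from $t_0$ with price step $N_{tot}F$. Use the outcome $-\operatorname{sgn}F$ when $|F|>\varepsilon$, and a fair coin otherwise. This forecast gives probability at least $2^{-j}$ to a path that matches every price step in the window to within $\varepsilon N_{tot}$.*

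*(ii) Suppose $\varepsilon<\phi:=2^{1-2^{m+1}}$ and $W>m+(m+2)j$. For every $t\ge0$ with $t_0+W-T\le t\le t_0$,*
$$\max\Big\{C(t),\ r_*+\max_{t\le s<t_0}C(s-T)\Big\}-\min_{t_0\le u<t_0+W}C(u-T)\ \ge\ W-m-(m+2)j.$$
*The left side is known at time $t$.*

*Proof.* There are at most $2^m(2T+1)^{2^m}$ states $(\mathbf c,\mu)$. Apply Hoeffding's inequality to the draw of strategies in each state, and to the agents' tie-breaking at each step, each time with tolerance $\varepsilon N_{tot}/2$. Outside the stated event, $|A_s-N_{tot}F|\le\varepsilon N_{tot}$ for all $s<t_1$. The forecast outcome is thus correct whenever $|F|>\varepsilon$. At most $j$ steps of the window have $|F|\le\varepsilon$, which proves (i).

For (ii), pair each hand of $q$ strategies with the hand obtained by reversing all its responses to $\mu$. Suppose $c_\mu>0$. If one hand plays $-1$ with positive probability, its partner plays $+1$ surely. This is because reversal raises the scores of the strategies that answered $-1$ and lowers the others. Hence $F\ge0$. By symmetry, $F\le0$ when $c_\mu\le0$.

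With probability $\phi$, the first two strategies differ at $\mu$ and both equal $\operatorname{sgn}c_{\mu'}$ at every other history $\mu'$, where we take $\operatorname{sgn}0=1$. This set of hands is preserved by the pairing. If $c_\mu\ge r_*$, every such hand plays $+1$. Then $F\ge\phi>\varepsilon$, and the outcome is $-1$.

Thus $C$ can rise at step $s$ only if $C(s)<C(s-T)+r_*$. It follows that $C(t_0)$ is at most the first term on the left side of (ii).

At least $g=W-m-(m+1)j$ steps of the window have both history $(-1,\dots,-1)$ and $A_s>2\varepsilon N_{tot}$. Each lowers $C$ by one, and at most $j$ steps of the window raise it. At the last such step $u$ we have $F>0$, so the nodal weight is positive. Hence $C(u-T)\le C(u)-1\le C(t_0)-g+j$, which proves (ii). ∎

In regime (1), these results replace the numerical finding that about half of all large changes are announced [4] by a sharp criterion. The announced proportion tends to one above the steepness $a_0$ and to zero below it. The announcement always understates the change, since $f<a$. Changes selected for their size therefore overshoot even the ideal corridor, an exactly solved instance of the forecaster's dilemma [14].

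The case simulated in Ref. [4], with $T=100$ and $r=6$, lies outside regime (1). Theorem 2 covers that horizon and threshold, but only for populations far larger than the 101 agents used there. Finding the analogue of Eq. (4) when many strategies are active at once remains open.

---

[1] W. B. Arthur, Am. Econ. Rev. **84**, 406 (1994).

[2] D. Challet and Y.-C. Zhang, Physica A **246**, 407 (1997).

[3] N. F. Johnson, M. Hart, P. M. Hui and D. Zheng, Int. J. Theor. Appl. Finance **3**, 443 (2000).

[4] D. Lamper, S. D. Howison and N. F. Johnson, Phys. Rev. Lett. **88**, 017902 (2002).

[5] P. Jefferies, D. Lamper and N. F. Johnson, arXiv:cond-mat/0201540; D. Lamper, P. Jefferies, M. Hart and N. F. Johnson, arXiv:cond-mat/0210132.

[6] M. L. Hart, D. Lamper and N. F. Johnson, arXiv:cond-mat/0206228.

[7] D. M. D. Smith and N. F. Johnson, arXiv:physics/0605065.

[8] J. V. Andersen and D. Sornette, arXiv:cond-mat/0410762.

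[9] S. Hallerberg, E. G. Altmann, D. Holstein and H. Kantz, arXiv:physics/0604167; S. Hallerberg and H. Kantz, arXiv:0801.4525.

[10] W. Hoeffding, J. Am. Stat. Assoc. **58**, 13 (1963); K. Azuma, Tôhoku Math. J. **19**, 357 (1967).

[11] H. Lamba, arXiv:0908.0949.

[12] P. J. Burke, Oper. Res. **4**, 699 (1956); F. P. Kelly, *Reversibility and Stochastic Networks* (Wiley, 1979).

[13] V. Anantharam, Queueing Syst. **5**, 345 (1989).

[14] S. Lerch, T. L. Thorarinsdottir, F. Ravazzolo and T. Gneiting, Statist. Sci. **32**, 106 (2017).
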